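\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\bits}{\{-1,1\}}
\newcommand{\bn}{\bits^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\GNS}{\mathrm{GNS}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sR}{\mathsf{R}}
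\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Average sensitivity of polynomial threshold functions\\ of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a polynomial threshold function (PTF) of degree $d<n$ over $\bn$ has average sensitivity at most $n(1-e^{-C(1+d^2/n)})$, where $C$ is an absolute constant. In particular, a PTF of degree $O(\sqrt n)$ keeps its value along a constant fraction of the edges of the hypercube. The recent proof of the asymptotic Gotsman--Linial conjecture \cite{OAI26} gives the bound $8d\sqrt n$, which says nothing once $d\ge\sqrt n/8$. The two bounds together show that for all $1\le d<n$, the largest average sensitivity of a degree-$d$ PTF is
\[
n\Big(1-e^{-\Theta(d/\sqrt n\,+\,d^2/n)}\Big).
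\]
We also prove a Gaussian counterpart: at noise rate $\eps\le1/2$, a degree-$d$ PTF has Gaussian noise sensitivity at most $\frac12(1-e^{-O(d\sqrt\eps)})$. This too is optimal up to the constant in the exponent.

For the Boolean bound we exponentiate the weighted degree operator of \cite{OAI26}. The entries of the resulting matrix define a noise process adapted to the PTF. We compare this process with independent noise by means of an orthogonal decomposition along subcubes and a symmetrization argument.
\end{abstract}

\section{Introduction}

Let $X$ be $\bn$ or $\R^n$. A function $f:X\to\bits$ is a \emph{degree-$d$ polynomial threshold function} (PTF) if
\[
f(x)=\sign(p(x))
\]
for some real polynomial $p$ of degree at most $d$, with the convention $\sign(0)=1$. A basic question about these functions is how strongly the degree limits their response to small changes of the input. For degrees well below $\sqrt n$ the order of magnitude is now known. This paper treats the remaining degrees, where a PTF can be sensitive along most edges of the hypercube and the question is how many edges it must miss.

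\subsection{Average Sensitivity and Noise Sensitivity}

For $x\in\bn$ and $S\subseteq[n]$, let $x^{\oplus S}$ be $x$ with the coordinates in $S$ negated. The \emph{average sensitivity} of $f:\bn\to\bits$ is
\[
\AS(f)=\sum_{i=1}^n\Pr_x\big[f(x)\ne f(x^{\oplus\{i\}})\big],
\]
where $x$ is uniform. Thus $\AS(f)/n$ is the fraction of edges along which $f$ changes sign. We write $\AS(n,d)$ for the maximum of $\AS(f)$ over degree-$d$ PTFs on $\bn$.

The \emph{noise sensitivity} $\NS_\eps(f)$ is $\Pr[f(x)\neq f(x^{\oplus S})]$, where $S$ contains each coordinate independently with probability $\eps$. For $f:\R^n\to\bits$, the \emph{Gaussian noise sensitivity} $\GNS_\eps(f)$ is $\Pr[f(x)\ne f(y)]$, where $y=(1-\eps)x+\sqrt{2\eps-\eps^2}\,z$ and $x,z\sim\N(0,I_n)$ are independent.

\subsection{Main Results: Bounds for the Whole Range of Degrees}

\subsubsection{Boolean PTFs}

Gotsman and Linial \cite{GL94} conjectured that $\AS(n,d)$ is attained by the symmetric function with $d$ sign changes at the central levels of the hypercube. This would give $\AS(n,d)=O(d\sqrt n)$. The first sublinear bounds for every fixed degree are due to Diakonikolas, Raghavendra, Servedio and Tan \cite{DRST14}, who proved
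\[
\AS(n,d)\le 2^{O(d)}\cdot\log n\cdot n^{1-1/(4d+2)},
\]
and independently to Harsha, Klivans and Meka \cite{HKM14}. Kane \cite{Kane14} improved the bound to $\sqrt n\,(\log n)^{O(d\log d)}2^{O(d^2\log d)}$. A recent preprint of OpenAI settles the asymptotic form of the conjecture.

\begin{theorem}[{\cite[Theorem 1.1]{OAI26}}]\label{thm:oai}
For all $1\le d\le n$ we have $\AS(n,d)\le 8d\sqrt n$.
\end{theorem}

For $d\ge\sqrt n/8$ none of these bounds improves on $\AS(f)\le n$. They leave open whether a PTF of degree $\sqrt n$ can change sign along all but a vanishing fraction of the edges. Our main result shows that it cannot.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $1\le d<n$, every degree-$d$ PTF $f$ over $\bn$ satisfies
\[
\AS(f)\le n\Big(1-e^{-C(1+d^2/n)}\Big).
\]
\end{theorem}

The condition $d<n$ is needed, since parity has degree $n$. The symmetric function of Gotsman and Linial misses at most a $2e^{-d^2/2n}$ fraction of the edges, so the exponent has the right order. Combining the two theorems, we obtain one formula for all degrees.

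\begin{theorem}\label{thm:all}
For all $1\le d<n$, with absolute implied constants,
\[
\AS(n,d)=n\Big(1-e^{-\Theta(d/\sqrt n\,+\,d^2/n)}\Big).
\]
In particular, $\AS(n,d)=(1-o(1))n$ if and only if $d/\sqrt n\to\infty$.
\end{theorem}

\subsubsection{Gaussian PTFs}

Kane \cite{Kane11} proved that a degree-$d$ PTF has $\GNS_\eps(f)\le\frac d\pi\arcsin\sqrt{2\eps-\eps^2}$. This is asymptotically sharp as $\eps\to0$, but it exceeds the trivial bound $1/2$ once $d\sqrt\eps$ is a large constant. We give a bound that is always below $1/2$.

\begin{theorem}\label{thm:gauss}
Let $0<\eps<1$ and $\alpha=\sqrt{2\eps-\eps^2}$. Every degree-$d$ PTF $f$ over $\R^n$ satisfies
\[
\GNS_\eps(f)\le\frac12-\frac12\Big(\frac{1-\alpha}{1+\alpha}\Big)^d .
\]
\end{theorem}

For $\eps\le1/2$ this says that $1-2\GNS_\eps(f)\ge e^{-O(d\sqrt\eps)}$. The function $f=\sign(x_1\cdots x_d)$ has $1-2\GNS_\eps(f)=(1-\frac2\pi\arcsin\alpha)^d=e^{-\Theta(d\sqrt\eps)}$, so here too the exponent has the right order.

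\subsection{Application: degree bounds from average sensitivity}

Aspnes, Beigel, Furst and Rudich \cite{ABFR94} showed that a PTF of degree $O(\sqrt n)$ differs from parity on a constant fraction of the inputs. Theorem~\ref{thm:main} extends this to every function whose average sensitivity is close enough to $n$. Such a function need not be correlated with parity. By duality, we also get an upper bound on the ``weak degree'' of functions of small average sensitivity.

\begin{corollary}\label{cor:app}
Let $1\le d<n$, let $\gamma=e^{-C(1+d^2/n)}$ with $C$ as in Theorem~\ref{thm:main}, and let $h:\bn\to\bits$.
\begin{enumerate}
\item If $\AS(h)\ge(1-\gamma/2)n$, then every degree-$d$ PTF differs from $h$ on at least a $\gamma/4$ fraction of $\bn$.
\item If $\AS(h)<\gamma n$, then there is a nonzero multilinear polynomial $q$ of degree less than $n-d$ with $q(x)h(x)\ge0$ for all $x\in\bn$.
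\end{enumerate}
\end{corollary}

\paragraph{Related work.}
The closest earlier work is \cite{OAI26}. We take from it the operator $M$ of Section~\ref{sec:matrix} and the two inclusions \eqref{eq:inclusions}. We include their short proofs, so the proof of Theorem~\ref{thm:main} does not depend on Theorem~\ref{thm:oai}.

For large degrees, the best earlier bound we know of comes from \cite{ABFR94}. It is shown there that a degree-$d$ PTF differs from parity, and hence also from its negation, on at least $\sum_{i\le(n-d-1)/2}\binom ni$ points. With the Poincar\'e inequality this gives $n-\AS(f)\ge e^{-O(1+d^2/n)}$. Theorem~\ref{thm:main} gains a factor of $n$ over this. The factor can be absorbed into the exponent when $d=\Omega(\sqrt{n\log n})$, so the theorem is new in the critical range from $\sqrt n/8$ up to that point. For $d=c\sqrt n$ with fixed $c\ge 1/8$, it improves $n-\Omega(1)$ to $n-\Omega(n)$.

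The exact form of the Gotsman--Linial conjecture was disproved by Chapman \cite{Cha18} and by Kim, Maldonado and Wellens \cite{KMW17}. Dimension counts for the multiples of a fixed polynomial, which we use in the Gaussian case, also appear in the argument for rational functions presented by Grebennikov \cite{Gre26}.

\subsection{Techniques}

Both proofs exponentiate a degree operator and use the squares of its entries as a noise kernel. The idea is easier to see in Gaussian space.

\subsubsection{The Gaussian case}

The square of the Mehler kernel is a rescaled Gaussian noise kernel, so the noise stability of $f=\sign(p)$ is a trace. We bound this trace from below by testing it on the multiples of $p$. These vanish wherever $f$ jumps, so multiplying them by $f$ does not change their Dirichlet energy. The same observation underlies Courant's nodal domain theorem.

\subsubsection{The Boolean case}

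On the hypercube $p$ can change sign without vanishing, and the Gaussian argument breaks down. Following \cite{OAI26}, we multiply $f$ by parity to get a function $g$ with $\AS(g)=n-\AS(f)$, and we grade the polynomials by degree with respect to the weight $|p|$. The argument of \cite{OAI26} shows that for $d\ll\sqrt n$, most of the mass of the grading operator lies on edges. For larger $d$ that argument no longer applies, and we work with pairs of points at distance of order $d^2/n$.

Exponentiating the grading operator gives a weighted family of jumps $x\to x^{\oplus S}$. We show that performing even a small part of such a jump destroys almost all correlation with $g(x)$. This does not yet bound $\AS(g)$, because the jumps depend on $p$ and might be concentrated on rare sets $S$. The main step is to transfer the conclusion to independent noise. We show that, in whatever order pieces of $S$ are revealed, each piece is dominated by independent noise plus a small error. The freedom to choose the order lets us bound high-order differences of arbitrary bounded functions of $S$. An algebraic identity then expresses independent noise through partial jumps and high-order differences.

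\subsection{Organization}

Section~\ref{sec:prel} fixes notation and collects some matrix inequalities. Theorem~\ref{thm:gauss} is proved in Section~\ref{sec:gauss} and Theorem~\ref{thm:main} in Section~\ref{sec:bool}; these two sections are independent. Section~\ref{sec:app} deduces Theorem~\ref{thm:all} and Corollary~\ref{cor:app}. Section~\ref{sec:disc} describes what remains open.

\section{Definitions and Background}\label{sec:prel}

\subsection{Basic Definitions}

Let $\chi(x)=x_1\cdots x_n$. Let $V_k$ be the space of real functions on $\bn$ of degree at most $k$, with $V_k=\{0\}$ for $k<0$. Then $\sum_x\chi(x)u(x)=0$ for all $u\in V_{n-1}$. Flipping the noisy coordinates one at a time shows that every $g:\bn\to\bits$ satisfies
\begin{equation}\label{eq:nsas}
\NS_\eps(g)\le\eps\cdot\AS(g).
\end{equation}

Matrices are real and indexed by $\bn$, and vectors carry the standard unnormalized inner product. We write $\|A\|$ for the operator norm and $\|A\|_F$ for the Frobenius norm. For symmetric $A$ and $B$, we write $A\preceq B$ if $B-A$ is positive semidefinite. Let $Z_i$ be the diagonal matrix with $Z_i(x,x)=x_i$, and put
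\[
A_{i,0}=\tfrac12(A+Z_iAZ_i),\qquad A_{i,1}=\tfrac12(A-Z_iAZ_i).
\]
So $A_{i,0}$ keeps the entries $A(x,y)$ with $x_i=y_i$, and $A_{i,1}$ keeps the others.

\begin{definition}
Let $0<b<1$. A matrix $A\succeq0$ is \emph{$b$-coupled} if $-bA_{i,0}\preceq A_{i,1}\preceq bA_{i,0}$ for every $i\in[n]$.
\end{definition}

Conjugation by $Z_i$ exchanges the two inequalities, and the first one rearranges to
\begin{equation}\label{eq:coupled}
Z_iAZ_i\preceq\frac{1+b}{1-b}\,A .
\end{equation}
A condition of this form also underlies the multiplicative adversary method for quantum query complexity \cite{Spa08}.

For $t\in[0,1]^n$ define
\[
(T_tA)(x,y)=A(x,y)\prod_{i:\,x_i\ne y_i}t_i .
\]
A scalar subscript stands for a constant vector. The matrix $T_tA$ is a convex combination of conjugates of $A$ by products of the $Z_i$, so $T_t$ preserves the order $\preceq$. Let $t'$ be $t$ with its $i$-th entry replaced by $1$. Then $(T_tA)_{i,0}=T_{t'}(A_{i,0})$ and $(T_tA)_{i,1}=t_iT_{t'}(A_{i,1})$. Hence, if $A$ is $b$-coupled and all $t_i\le z$ for some $0<z\le1$, then $T_tA$ is $zb$-coupled.

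\subsection{Matrix Facts}

We often use that $\tr(AB)\ge0$ whenever $A,B\succeq0$.

\begin{fact}\label{fact:trace}
If $-A\preceq A'\preceq A$ and $-B\preceq B'\preceq B$, then $|\tr(A'B')|\le\tr(AB)$. In particular $\|A'\|_F\le\|A\|_F$.
\end{fact}
\begin{proof}
Add the inequalities $\tr((A+A')(B\pm B'))\ge0$ and $\tr((A-A')(B\mp B'))\ge0$.
\end{proof}

\begin{fact}\label{fact:order}
Let $M,M'$ be symmetric matrices with integer eigenvalues. Let $P_k,P'_k$ be the orthogonal projections onto the spans of their eigenvectors with eigenvalue at most $k$. If $P_k\preceq P'_k$ for every integer $k$, then $\theta^M\preceq\theta^{M'}$ for $0<\theta<1$.
\end{fact}
\begin{proof}
We have $\theta^M=(1-\theta)\sum_{k\in\mathbb Z}\theta^kP_k$, and likewise for $M'$.
\end{proof}

\begin{lemma}\label{lem:angle}
Suppose that $A(x,y)=\la v_x,v_y\ra$ is $b$-coupled. For a subcube $\cC$, let $\Pi_\cC$ be the orthogonal projection onto the span of $\{v_x:x\in\cC\}$. If $\cC$ and $\cC'$ are disjoint subcubes, then $\|\Pi_\cC\Pi_{\cC'}\|\le b$.
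\end{lemma}
\begin{proof}
Some coordinate $i$ is fixed to opposite values on $\cC$ and $\cC'$. Take unit vectors $u=\sum_{x\in\cC}a_xv_x$ and $u'=\sum_{x\in\cC'}a_xv_x$, and set $a_x=0$ elsewhere. Then $2|\la u,u'\ra|=|a^TA_{i,1}a|\le b\,a^TA_{i,0}a=2b$.
\end{proof}

\begin{lemma}\label{lem:monotone}
Let $A,B$ be $b$-coupled. As functions of each $t_i\in[0,1]$,
\[
\frac{\tr(B\,T_tA)}{\prod_j(1+b^2t_j)}\ \text{ is nonincreasing,}\qquad
\frac{\tr(B\,T_tA)}{\prod_j(1-b^2t_j)}\ \text{ is nondecreasing.}
\]
\end{lemma}
\begin{proof}
With $t'$ as above, $A'=T_{t'}A$ is $b$-coupled. We have $\tr(B\,T_tA)=c_0+t_ic_1$, where $c_0=\tr(B_{i,0}A'_{i,0})$ and $c_1=\tr(B_{i,1}A'_{i,1})$. Fact~\ref{fact:trace} gives $|c_1|\le b^2c_0$. The derivative of $(c_0+t_ic_1)/(1\pm b^2t_i)$ has the sign of $c_1\mp b^2c_0$.
\end{proof}

\section{Gaussian Noise Sensitivity}\label{sec:gauss}

In this section we work in $L^2(\R^n,\mu)$ with $\mu=\N(0,I_n)$. Let $(H_S)_{S\in\mathbb N^n}$ be the orthonormal Hermite basis, where $H_S$ has degree $|S|=\sum_iS_i$. We use two standard facts. The first is Mehler's formula: for $0<r<1$, the operator $U$ with $UH_S=r^{|S|}H_S$ has kernel
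\[
U(x,y)=(1-r^2)^{-n/2}\exp\Big(\frac{2r\la x,y\ra-r^2(|x|^2+|y|^2)}{2(1-r^2)}\Big)
\]
with respect to $\mu$. The second follows from integration by parts: if $\psi$ is locally Lipschitz and its gradient has at most polynomial growth, then
\begin{equation}\label{eq:energy}
\sum_S|S|\,\widehat\psi(S)^2=\E|\nabla\psi|^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Let $f=\sign(p)$; we may assume $p\ne0$. Put $r=\sqrt{(1-\alpha)/(1+\alpha)}$, so that $2r/(1+r^2)=1-\eps$ and $(1-r^2)/(1+r^2)=\alpha$. The measure $U(x,y)^2\,d\mu(x)\,d\mu(y)$ has total mass $\sum_Sr^{2|S|}$, and its Lebesgue density is proportional to
\[
\exp\Big(-\frac{|x|^2+|y|^2-2(1-\eps)\la x,y\ra}{2\alpha}\Big).
\]
After normalization, $(\sqrt\alpha\,x,\sqrt\alpha\,y)$ is therefore a pair of standard Gaussian vectors with correlation $1-\eps$. Let $\tilde p(x)=p(\sqrt\alpha\,x)$, and let $F$ be multiplication by $\sign(\tilde p)$. Then
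\begin{equation}\label{eq:stab}
1-2\GNS_\eps(f)=\frac{\tr(FUFU)}{\sum_Sr^{2|S|}} .
\end{equation}

Apply the Gram--Schmidt process to the linearly independent functions $\tilde pH_S$, in order of increasing $|S|$. This gives orthonormal functions $\phi_S=\tilde p\,u_S$, where $u_S$ is a polynomial of degree at most $|S|$. Let $P_k$ be the projection onto polynomials of degree at most $k$. Its range contains every $\phi_S$ with $|S|+d\le k$, so
\[
U=(1-r)\sum_{k\ge0}r^kP_k\succeq\sum_Sr^{|S|+d}\,\phi_S\otimes\phi_S .
\]
Since $FUF\succeq0$, it follows that
\[
\tr(FUFU)\ge\sum_Sr^{|S|+d}\la\psi_S,U\psi_S\ra,\qquad\text{where }\psi_S=F\phi_S=|\tilde p|\,u_S .
\]
The function $\psi_S$ is locally Lipschitz and has norm $1$. Outside the null set $\{\tilde p=0\}$ we have $|\nabla\psi_S|=|\nabla\phi_S|$. Applying \eqref{eq:energy} to both functions gives $\sum_T|T|\,\widehat{\psi_S}(T)^2\le|S|+d$. By Jensen's inequality,
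\[
\la\psi_S,U\psi_S\ra=\sum_Tr^{|T|}\,\widehat{\psi_S}(T)^2\ge r^{|S|+d}.
\]
Hence the right-hand side of \eqref{eq:stab} is at least $r^{2d}$, which is the theorem.
\end{proof}

\section{Boolean Average Sensitivity}\label{sec:bool}

Fix $1\le d<n$ and $f=\sign(p)$ with $\deg p\le d$. Adding a small positive constant to $p$, we may assume that $p$ has no zero on $\bn$. Let $g=\chi f$. Parity changes sign along every edge, so $\AS(g)=n-\AS(f)$. Define the absolute constants
\[
L=2^{31},\qquad s=\frac{e^{-640L}}{81L^2},\qquad C_0=\frac{128L}{s},
\]
and let $K=\lceil C_0d^2/n\rceil$. To prove Theorem~\ref{thm:main} it suffices to show that
\begin{equation}\label{eq:goal}
\AS(g)\ge n\,e^{-O(K)} .
\end{equation}

Since $\sum_xg(x)|p(x)|=\sum_x\chi(x)p(x)=0$, the function $g$ is not constant. Hence $\AS(g)\ge2^{1-n}\ge ne^{-2n}$, which gives \eqref{eq:goal} when $n<C_0K$. From now on we assume $n\ge C_0K$. Put
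\[
b=\frac12\sqrt{\frac{C_0K}{n}},\qquad \kappa=sb^2=\frac{32KL}{n}.
\]
Then $b\le1/2$, $\kappa\le1$ and $2bd\le K$.

\subsection{Overview of proof}

Partition $[n]$ into $KL$ \emph{blocks} $B_{j,l}$, for $j\in[K]$ and $l\in[L]$, with sizes as equal as possible. The $j$-th \emph{group} is $\Gamma_j=\bigcup_lB_{j,l}$. Every block has between $n/(2KL)$ and $2n/(KL)$ elements, so
\begin{equation}\label{eq:sizes}
\kappa|B_{j,l}|\ge16,\qquad\kappa|\Gamma_j|\le64L .
\end{equation}
Let $\nu$ be the law of a random set that contains each coordinate independently with probability $\kappa/(1+\kappa)$. Its marginal on a set $B\subseteq[n]$ is $\nu_B(S)=\kappa^{|S|}/(1+\kappa)^{|B|}$.

For $A\subseteq[n]$, let $\sR_A$ be the operator on functions $\phi:2^{[n]}\to\R$ that resamples the coordinates in $A$:
\[
(\sR_A\phi)(S)=\E_{S'\sim\nu}\big[\phi\big((S\setminus A)\cup(S'\cap A)\big)\big].
\]
These operators satisfy $\sR_A\sR_{A'}=\sR_{A\cup A'}$. For each group define
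\[
\sR_j=\sR_{\Gamma_j},\qquad \sQ_j=\frac1L\sum_{l=1}^L\sR_{\Gamma_j\setminus B_{j,l}},\qquad \sD_j=\sQ_j-\sR_j .
\]
Thus $\sQ_j$ keeps one random block of the group and resamples the rest. For $I\subseteq[K]$ let
\[
\sQ_I=\prod_{j\in I}\sQ_j\prod_{j\notin I}\sR_j,\qquad \sD_I=\prod_{j\in I}\sD_j\prod_{j\notin I}\sR_j .
\]

In Section~\ref{sec:matrix} we use $p$ to construct weights $P_x(S)\ge0$, for $x\in\bn$ and $S\subseteq[n]$. One should think of $P_x(S)$ as the weight of the jump from $x$ to $x^{\oplus S}$. Write $m(x)=\sum_SP_x(S)$. The weights have three properties. First, their total mass is not small.

\begin{claim}\label{claim:mass}
$\E_x[m(x)]\ge1$.
\end{claim}

Second, performing part of a jump destroys the correlation with $g(x)$.

\begin{claim}\label{claim:cancel}
For every $J\subseteq[n]$ and every $h:\bn\to[-1,1]$,
\[
\Big|\E_x\sum_SP_x(S)\,g(x)\,h\big(x^{\oplus(S\cap J)}\big)\Big|\le e^{3K/2}(1+\kappa)^{-|J|}.
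\]
\end{claim}

Third, high-order differences are small under $P_x$, as they are under $\nu$.

\begin{claim}\label{claim:diff}
For every $x\in\bn$, every $I\subseteq[K]$ and every $\phi:2^{[n]}\to[-1,1]$,
\[
\sum_SP_x(S)\,|(\sD_I\phi)(S)|\le8^K(8/L)^{|I|/2}.
\]
In particular, taking $I=\emptyset$ and $\phi=1$, we have $m(x)\le8^K$.
\end{claim}

The three claims are proved in Sections~\ref{sec:matrix}, \ref{sec:cancel} and~\ref{sec:diff}.

\subsubsection{Proof of Theorem~\ref{thm:main} assuming the three claims}

Let $\phi_x(S)=g(x)g(x^{\oplus S})$. For an operator $\mathsf O$ on functions of $S$, put
\[
\Lambda(\mathsf O)=\E_x\sum_SP_x(S)\,(\mathsf O\phi_x)(S).
\]
This is linear in $\mathsf O$. We first show that
\begin{equation}\label{eq:terms}
|\Lambda(\sQ_I)|\le12^{-K}\quad\text{and}\quad|\Lambda(\sD_I)|\le12^{-K}\qquad\text{whenever }|I|\ge K/2 .
\end{equation}
The operator $\sQ_I$ is an average of operators $\sR_{[n]\setminus J}$ in which $J$ is a union of $|I|$ blocks. We have
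\[
(\sR_{[n]\setminus J}\phi_x)(S)=g(x)\,h\big(x^{\oplus(S\cap J)}\big),\qquad\text{where }h(y)=\E_{S'\sim\nu}\big[g\big(y^{\oplus(S'\setminus J)}\big)\big].
\]
By \eqref{eq:sizes}, $(1+\kappa)^{-|J|}\le e^{-\kappa|J|/2}\le e^{-4K}$. So Claim~\ref{claim:cancel} gives $|\Lambda(\sQ_I)|\le e^{-5K/2}\le12^{-K}$. Claim~\ref{claim:diff} gives $|\Lambda(\sD_I)|\le8^K(2^{-28})^{K/4}=16^{-K}$. This proves \eqref{eq:terms}.

Now expand
\[
\sR_{[n]}=\prod_{j=1}^K(\sQ_j-\sD_j)=\sum_{A\subseteq[K]}(-1)^{K-|A|}\prod_{j\in A}\sQ_j\prod_{j\notin A}\sD_j .
\]
In a term with $|A|\ge K/2$, substitute $\sD_j=\sQ_j-\sR_j$ for each $j\notin A$. In any other term, substitute $\sQ_j=\sD_j+\sR_j$ for each $j\in A$. Either way, the term becomes a signed sum of at most $2^{K/2}$ operators covered by \eqref{eq:terms}. Therefore
\[
|\Lambda(\sR_{[n]})|\le2^{3K/2}\,12^{-K}\le1/4 .
\]

Let $\delta(x)=\Pr_{S\sim\nu}[g(x)\ne g(x^{\oplus S})]$. The function $\sR_{[n]}\phi_x$ is the constant $1-2\delta(x)$, so $\Lambda(\sR_{[n]})=\E_x[m(x)(1-2\delta(x))]$. By Claim~\ref{claim:mass}, $\E_x[m(x)\delta(x)]\ge3/8$. Using $m(x)\le8^K$ and \eqref{eq:nsas}, we get
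\[
\frac38\cdot8^{-K}\le\E_x[\delta(x)]=\NS_{\kappa/(1+\kappa)}(g)\le\frac{32KL}{n}\,\AS(g).
\]
This gives \eqref{eq:goal}. \qed

\subsection{Construction of the weights}\label{sec:matrix}

Let $G$ be the diagonal matrix with $G(x,x)=g(x)$.

\begin{lemma}\label{lem:rho}
There is a positive definite matrix $\rho$ such that, with $\bar\rho=(1-b^2)^n\rho^{-1}$:
\begin{enumerate}
\item[(i)] $\tr\rho=2^n$ and $\tr(\rho^2)=2^n(1+b^2)^n$;
\item[(ii)] $\rho$ and $\bar\rho$ are $b$-coupled;
\item[(iii)] $G\rho G\preceq e^{2K}\bar\rho$;
\item[(iv)] $\rho(x,x)\le e^K$ for every $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with the weighted grading of \cite{OAI26}. Let $F_k=\{\sqrt{|p|}\,u:u\in V_k\}$. These spaces are nested and $\dim F_k=\dim V_k$. Let $M$ be the symmetric matrix that acts as $k$ on $F_k\cap F_{k-1}^\perp$, for $0\le k\le n$. The eigenvalue $k$ has multiplicity $\binom nk$. For all integers $k$,
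\begin{equation}\label{eq:inclusions}
Z_iF_k\subseteq F_{k+1},\qquad GF_k\subseteq F_{n-d-k-1}^\perp .
\end{equation}
The first inclusion holds because $x_iV_k\subseteq V_{k+1}$. For the second, take $u\in V_k$ and $u'\in V_{n-d-k-1}$. The inner product of $G\sqrt{|p|}\,u$ and $\sqrt{|p|}\,u'$ is $\sum_x\chi(x)p(x)u(x)u'(x)$, which vanishes since $puu'\in V_{n-1}$.

Put $\theta=(1-b)/(1+b)$ and
\[
\rho=(1+b)^n\theta^M,\qquad\text{so that}\qquad\bar\rho=(1+b)^n\theta^{\,n-M}.
\]
The eigenvalues of $\rho$ are $(1+b)^{n-k}(1-b)^k$ with multiplicity $\binom nk$, which gives (i).

By \eqref{eq:inclusions}, Fact~\ref{fact:order} applies to the pair $(Z_iMZ_i,\,M-1)$ and to the pair $(GMG,\,n-d-M)$. It gives
\[
Z_i\rho Z_i\preceq\theta^{-1}\rho,\qquad G\rho G\preceq\theta^{-d}\bar\rho .
\]
The first inequality is \eqref{eq:coupled} for $\rho$. Inverting it and conjugating by $Z_i$ gives \eqref{eq:coupled} for $\bar\rho$. This proves (ii). Since $b\le1/2$, we have $\theta^{-d}\le e^{4bd}\le e^{2K}$, which proves (iii).

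For (iv), write $\rho(x,y)=\la v_x,v_y\ra$, and let $\rho_\cC$ be the principal submatrix of $\rho$ on a subcube $\cC$. Suppose $x\in\cC$, and split $\cC$ along a free coordinate into halves $\cC'\ni x$ and $\cC''$. The $\cC'$ block of $(\rho_\cC)^{-1}$ is the inverse of a Schur complement. That Schur complement is the Gram matrix of the vectors $(\Id-\Pi_{\cC''})v_y$ with $y\in\cC'$, so by Lemma~\ref{lem:angle} it is $\succeq(1-b^2)\rho_{\cC'}$. Hence
\[
(1-b^2)\,(\rho_\cC)^{-1}(x,x)\le(\rho_{\cC'})^{-1}(x,x).
\]
Passing from $\bn$ to $\{x\}$ in $n$ such steps gives $\bar\rho(x,x)\le1/\rho(x,x)$. By (iii), $\rho(x,x)\le e^{2K}\bar\rho(x,x)$. Together these prove (iv).
\end{proof}

We now define
\[
P_x(S)=\frac{s^{|S|}\,\rho(x,x^{\oplus S})^2}{(1+\kappa)^n}.
\]
Equivalently, $P_x(S)=\sigma(x,x^{\oplus S})^2/(1+\kappa)^n$, where $\sigma=T_{\sqrt s}\,\rho$. The matrix $\sigma$ is $\sqrt\kappa$-coupled, and $\|\sigma\|_F^2=\tr(\rho\,T_s\rho)$.

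\begin{proof}[Proof of Claim~\ref{claim:mass}]
Consider the first ratio in Lemma~\ref{lem:monotone} with $A=B=\rho$. At $t=1$ it equals $2^n$, by (i). At $t=0$ it equals $\sum_x\rho(x,x)^2\le e^K2^n$, by (i) and (iv). Evaluating it at $t=s$ gives
\begin{equation}\label{eq:mass}
1\le\frac{\|\sigma\|_F^2}{2^n(1+\kappa)^n}\le e^K .
\end{equation}
The middle quantity is $\E_x[m(x)]$.
\end{proof}

\subsection{Proof of Claim~\ref{claim:cancel}}\label{sec:cancel}

In this subsection let $v_x$ be the columns of $\sigma^{1/2}$. Then $\sigma(x,y)=\la v_x,v_y\ra$ and $\sum_yv_yv_y^T=\sigma$. Let $\Pi_\cC$ be the corresponding projections. Let $\mathcal P$ be the partition of $\bn$ into the subcubes whose set of free coordinates is $J$. For $\cC\in\mathcal P$ and $y\in\bn$, let $y^\cC$ be the point of $\cC$ that agrees with $y$ on $J$. Define
\[
X_\cC=\sum_{x\in\cC}g(x)\,v_xv_x^T,\qquad Y_\cC=\sum_{y\in\bn}h(y^\cC)\,v_yv_y^T .
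\]
If $x\in\cC$ and $y=x^{\oplus S}$, then $y^\cC=x^{\oplus(S\cap J)}$. So the quantity to be bounded is
\[
\frac{1}{2^n(1+\kappa)^n}\Big|\sum_{\cC\in\mathcal P}\tr(X_\cC Y_\cC)\Big| .
\]
We have $X_\cC=\Pi_\cC X_\cC\Pi_\cC$. Also $-\sigma\preceq Y_\cC\preceq\sigma$, so $\|\Pi_\cC Y_\cC\Pi_\cC\|_F\le\|\Pi_\cC\sigma\Pi_\cC\|_F$ by Fact~\ref{fact:trace}. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
\Big|\sum_{\cC}\tr(X_\cC Y_\cC)\Big|^2\le\Big(\sum_\cC\|X_\cC\|_F^2\Big)\Big(\sum_\cC\|\Pi_\cC\sigma\Pi_\cC\|_F^2\Big).
\end{equation}

\subsubsection{Bounding the first factor}

Let $t_i=s$ for $i\in J$ and $t_i=0$ otherwise. By Lemma~\ref{lem:rho}(iii),
\[
\sum_\cC\|X_\cC\|_F^2=\sum_\cC\sum_{x,y\in\cC}g(x)g(y)\sigma(x,y)^2=\tr(G\rho G\,T_t\rho)\le e^{2K}\tr(\bar\rho\,T_t\rho).
\]
Since $\tr(\bar\rho\rho)=2^n(1-b^2)^n$, the second part of Lemma~\ref{lem:monotone} gives $\tr(\bar\rho\,T_t\rho)\le2^n(1-\kappa)^{|J|}$. So the first factor in \eqref{eq:cs} is at most $e^{2K}2^n(1+\kappa)^{-|J|}$.

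\subsubsection{Bounding the second factor}

Split any subcube $\cC$ into halves $\cC_0$ and $\cC_1$. Put $A=\Pi_\cC\sigma\Pi_\cC$, and for $a=0,1$ put $A_a=\Pi_{\cC_a}\sigma\Pi_{\cC_a}=\Pi_{\cC_a}A\Pi_{\cC_a}$. By Lemma~\ref{lem:angle},
\[
\tr(A_0A_1)\le\|\Pi_{\cC_0}\Pi_{\cC_1}\|^2\|A_0\|_F\|A_1\|_F\le\kappa\|A_0\|_F\|A_1\|_F .
\]
Writing $N=\|A_0\|_F^2+\|A_1\|_F^2$, we get $\|A_0+A_1\|_F^2\le(1+\kappa)N$, and therefore
\[
N=\tr\big(A(A_0+A_1)\big)\le\|A\|_F\sqrt{(1+\kappa)N}.
\]
Thus $N\le(1+\kappa)\|A\|_F^2$. Splitting along each of the $n-|J|$ coordinates outside $J$ in turn, and then using \eqref{eq:mass}, we see that the second factor in \eqref{eq:cs} is at most
\[
(1+\kappa)^{n-|J|}\|\sigma\|_F^2\le e^K2^n(1+\kappa)^{2n-|J|}.
\]
The two bounds give $|\sum_\cC\tr(X_\cC Y_\cC)|\le e^{3K/2}2^n(1+\kappa)^{n-|J|}$, which proves Claim~\ref{claim:cancel}. \qed

\subsection{Comparison with independent noise}\label{sec:compare}

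From here on $v_y$ and $\Pi_\cC$ refer to a Gram representation $\rho(y,y')=\la v_y,v_{y'}\ra$, and the point $x$ is fixed. Let $B$ be a set of free coordinates of a subcube $\cC$. For $S\subseteq B$, let $\cC[S]$ be the subcube of points of $\cC$ that agree with $x^{\oplus S}$ on $B$. We write $a_+=\max(a,0)$.

\begin{lemma}\label{lem:piece}
If $\kappa|B|\le64L$, then every unit vector $u$ satisfies
\[
\sum_{S\subseteq B}\Big(s^{|S|}\|\Pi_{\cC[S]}u\|^2-\kappa^{|S|}\Big)_+\le\frac1L .
\]
\end{lemma}

\begin{proof}
For any vector $u$, put $a_S(u)=\|\Pi_{\cC[S]}u\|$ and $\eta_S(u)=(a_S(u)-b^{|S|}\|u\|)_+$. Let $\Delta_k$ be the supremum of $\sum_{S\subseteq B}s^{|S|}\eta_S(u)^2$ over all subcubes $\cC$, all sets $B$ of at most $k$ free coordinates of $\cC$, and all unit vectors $u$. This is finite. Since $\sum_{S\subseteq B}s^{|S|}b^{2|S|}=(1+\kappa)^{|B|}$, every vector $u$ satisfies
\begin{equation}\label{eq:full}
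\sum_{S\subseteq B}s^{|S|}a_S(u)^2\le2\big(e^{\kappa k}+\Delta_k\big)\|u\|^2\qquad\text{if }|B|\le k .
\end{equation}

We derive a recursion for $\Delta_k$. Let $u$ be a unit vector, and relabel the coordinates so that $B=\{1,\dots,k'\}$ with $k'\le k$. Let $\cC_i$ consist of the points of $\cC$ that agree with $x$ on $\{1,\dots,i\}$, and let $\cC_i'=\cC_{i-1}\setminus\cC_i$. Because $\cC'_i\subseteq\cC_{i-1}$, we can write
\[
\Pi_{\cC'_i}u=u_i+w_i,\qquad u_i=\Pi_{\cC_i'}\Pi_{\cC_i}u,\qquad w_i=\Pi_{\cC'_i}(\Pi_{\cC_{i-1}}-\Pi_{\cC_i})u .
\]
By Lemma~\ref{lem:angle}, $\|u_i\|\le b$. The differences $\Pi_{\cC_{i-1}}-\Pi_{\cC_i}$ are projections onto mutually orthogonal subspaces, so $\sum_i\|w_i\|^2\le1$.

We have $\eta_\emptyset(u)=0$. A nonempty $S$ has the form $\{i\}\cup S'$ with $S'\subseteq\{i+1,\dots,k'\}$, and then $\cC[S]\subseteq\cC'_i$. By the triangle inequality,
\[
a_S(u)\le a_{S'}(u_i)+a_{S'}(w_i)\le b^{|S|}+\eta_{S'}(u_i)+a_{S'}(w_i),
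\]
where the quantities indexed by $S'$ refer to the subcube $\cC'_i$ and the set $\{i+1,\dots,k'\}$. Hence $\eta_S(u)^2\le2\eta_{S'}(u_i)^2+2a_{S'}(w_i)^2$. Multiply by $s^{|S|}=s\cdot s^{|S'|}$, sum over $i$ and $S'$, and apply \eqref{eq:full} to each $w_i$. This gives
\[
\Delta_k\le2\kappa\sum_{j=0}^{k-1}\Delta_j+4s\big(e^{\kappa k}+\Delta_k\big).
\]
As $s\le1/8$, we get $\Delta_k\le4\kappa\sum_{j<k}\Delta_j+8se^{\kappa k}$. By induction,
\[
\Delta_k\le8se^{\kappa k}(1+4\kappa)^k\le8se^{5\kappa k}.
\]

Finally take $k=|B|$. For a unit vector $u$ we have $(a_S(u)^2-b^{2|S|})_+=\eta_S(u)^2+2b^{|S|}\eta_S(u)$. By Cauchy--Schwarz, the sum in the lemma is at most
\[
\Delta_k+2\sqrt{e^{\kappa k}\Delta_k}\le9\sqrt s\,e^{5\kappa k}\le9\sqrt s\,e^{320L}=1/L .\qedhere
\]
\end{proof}

Applying the lemma repeatedly controls the whole of $S$. It will be essential that the order of the pieces is arbitrary.

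\begin{lemma}\label{lem:dominate}
Let $A_1,\dots,A_q$ be any ordered partition of $[n]$ with $\kappa|A_i|\le64L$ for all $i$, and write $S_i=S\cap A_i$. There are functions $r_i(S_1,\dots,S_i)\ge0$ such that
\[
P_x(S)\le e^{2K}\prod_{i=1}^q\big(\nu_{A_i}(S_i)+r_i(S_1,\dots,S_i)\big)\qquad\text{for all }S,
\]
and $\sum_{S_i\subseteq A_i}r_i(S_1,\dots,S_i)\le1/L$ for every $i$ and every choice of $S_1,\dots,S_{i-1}$.
\end{lemma}

\begin{proof}
Let $y=x^{\oplus S}$. Let $\cC_i$ be the subcube of points that agree with $y$ on $A_1\cup\dots\cup A_i$, and let $u_i=\Pi_{\cC_i}v_x$. Then $u_0=v_x$ and $u_i=\Pi_{\cC_i}u_{i-1}$. Both $\cC_{i-1}$ and $u_{i-1}$ depend only on $S_1,\dots,S_{i-1}$. Apply Lemma~\ref{lem:piece} to $\cC_{i-1}$, $A_i$ and $u_{i-1}/\|u_{i-1}\|$, and let $r_i$ be the summand there; if $u_{i-1}=0$, take $r_i=0$. Then
\[
s^{|S_i|}\|u_i\|^2\le\big(\kappa^{|S_i|}+r_i\big)\|u_{i-1}\|^2\le(1+\kappa)^{|A_i|}\big(\nu_{A_i}(S_i)+r_i\big)\|u_{i-1}\|^2 .
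\]
Since $\cC_q=\{y\}$, we have $\rho(x,y)^2=\rho(y,y)\|u_q\|^2$. Also $\|u_0\|^2=\rho(x,x)$. Chaining the inequalities and using Lemma~\ref{lem:rho}(iv) for both $x$ and $y$ finishes the proof.
\end{proof}

\subsection{Proof of Claim~\ref{claim:diff}}\label{sec:diff}

Relabel the groups so that $I=\{1,\dots,k\}$. We show that
\begin{equation}\label{eq:second}
\sum_SP_x(S)\,(\sD_I\phi)(S)^2\le8^K(8/L)^k .
\end{equation}
The case $k=0$, $\phi=1$ says that $m(x)\le8^K$, and the claim then follows by Cauchy--Schwarz.

\subsubsection{Symmetrization}

We begin with the usual symmetrization for $U$-statistics (see \cite{dlPG99}). For $\ell=(\ell_1,\dots,\ell_k)\in[L]^k$, call $B_{1,\ell_1},\dots,B_{k,\ell_k}$ the \emph{chosen} blocks. Let $\phi_\ell=\sR_A\phi$, where $A$ is the complement of the union of the chosen blocks. Since $\sD_j$ is the average over $l$ of $(\Id-\sR_{B_{j,l}})\sR_{\Gamma_j\setminus B_{j,l}}$, we have
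\[
\sD_I\phi=\E_\ell\Big[\prod_{j=1}^k(\Id-\sR_{B_{j,\ell_j}})\,\phi_\ell\Big],
\]
where $\ell$ is uniform. For a second set $S'\subseteq[n]$, define
\[
W_\ell(S,S')=\sum_{T\subseteq[k]}(-1)^{|T|}\phi_\ell(S^T),
\]
where $S^T$ agrees with $S'$ on the blocks $B_{j,\ell_j}$ with $j\in T$, and with $S$ elsewhere. Then $|W_\ell|\le2^k$, and $W_\ell$ depends only on the chosen blocks. Exchanging the contents of $S$ and $S'$ on one block negates $W_\ell$ if that block is chosen, and leaves $W_\ell$ unchanged otherwise.

For $0\le j\le k$, let $W_{\ell_1\dots\ell_j}$ be the average of $W_\ell$ over $\ell_{j+1},\dots,\ell_k$. Write $W$ for the full average, which is the case $j=0$. Then $(\sD_I\phi)(S)=\E_{S'\sim\nu}[W(S,S')]$. For $1\le j\le k$ define
\[
\omega_j^\ell(S,S')=\frac{W_{\ell_1\dots\ell_{j-1}}^2}{\frac1L\sum_{l=1}^LW_{\ell_1\dots\ell_{j-1}l}^2}\in[0,1],
\]
with $0/0=0$. Applying this definition for $j=1,\dots,k$ in turn gives $W^2=\E_\ell[\omega_1^\ell\cdots\omega_k^\ell\,W_\ell^2]$. Hence
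\begin{equation}\label{eq:omega}
(\sD_I\phi)(S)^2\le4^k\,\E_\ell\,\E_{S'\sim\nu}\big[\omega^\ell_1\cdots\omega_k^\ell\big].
\end{equation}

Fix $\ell$, and let $\Gamma_j^\circ=\Gamma_j\setminus B_{j,\ell_j}$. The factor $\omega^\ell_j$ has two properties.
\begin{enumerate}
\item[(a)] It depends on $(S,S')$ only through the chosen blocks and $\Gamma_j^\circ,\dots,\Gamma_k^\circ$.
\item[(b)] If $S$ and $S'$ are fixed outside $\Gamma_j^\circ$, and are drawn independently from $\nu$ inside $\Gamma_j^\circ$, then its expectation is at most $1/L$.
\end{enumerate}
Property (a) is immediate from the definition. For (b), exchange $S$ and $S'$ on each block $B_{j,l}$ with $l\ne\ell_j$, independently with probability $1/2$. This preserves the distribution. It multiplies all but one of the $L$ numbers $W_{\ell_1\dots\ell_{j-1}l}$ by independent uniform signs. So the denominator of $\omega_j^\ell$ is unchanged, while the numerator has mean $L^{-2}\sum_lW_{\ell_1\dots\ell_{j-1}l}^2$.

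\subsubsection{Choosing the order}

With $\ell$ still fixed, apply Lemma~\ref{lem:dominate} to the ordered partition
\[
\Gamma_{k+1},\dots,\Gamma_K,\quad B_{1,\ell_1},\dots,B_{k,\ell_k},\quad\Gamma_k^\circ,\Gamma_{k-1}^\circ,\dots,\Gamma_1^\circ .
\]
This is allowed by \eqref{eq:sizes}. Substitute the resulting bound for $P_x(S)$ into
\[
\sum_SP_x(S)\,\E_{S'\sim\nu}\big[\omega_1^\ell\cdots\omega_k^\ell\big].
\]
Now eliminate the pieces from last to first, on each piece summing over $S$ and averaging over $S'$.

When we reach $\Gamma_j^\circ$, the factors $\omega^\ell_1,\dots,\omega^\ell_{j-1}$ have been eliminated. By (a), the only remaining factors that depend on this piece are $\omega_j^\ell$ and the weight $\nu_{\Gamma_j^\circ}+r$ of the piece itself. The part $\nu_{\Gamma_j^\circ}$ contributes at most $1/L$, by (b). The part $r$ contributes at most $1/L$, since $\omega_j^\ell\le1$. Each of the first $K$ pieces then contributes at most $1+1/L$. The sum is therefore at most
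\[
e^{2K}(1+1/L)^K(2/L)^k\le8^K(2/L)^k .
\]
Averaging over $\ell$ and using \eqref{eq:omega} gives \eqref{eq:second}. This proves Claim~\ref{claim:diff} and completes the proof of Theorem~\ref{thm:main}. \qed

\section{The Full Range of Degrees, and Applications}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $c=d/\sqrt n$ and $\xi=1-\AS(n,d)/n$. If $c\le1/16$, then Theorem~\ref{thm:oai} gives $\xi\ge1-8c\ge e^{-16c}$. If $c\ge1/16$, then Theorem~\ref{thm:main} gives $\xi\ge e^{-16C(c+c^2)}$.

For the other direction we use the example of \cite{GL94}. Let $A$ consist of $d$ integers nearest to $(n-1)/2$, and let $|x|$ be the number of coordinates of $x$ equal to $1$. The degree-$d$ PTF $f(x)=\sign\prod_{a\in A}(|x|-a-\frac12)$ has
\[
\AS(f)/n=\Pr[\mathrm{Bin}(n-1,1/2)\in A].
\]
Integers outside $A$ are at distance at least $d/2$ from $(n-1)/2$, so Hoeffding's inequality gives $\xi\le2e^{-c^2/2}$. This is $e^{-\Omega(c+c^2)}$ when $c\ge2$. When $c\le2$, each element of $A$ has probability $\Omega(1/\sqrt n)$ by Stirling's formula, so $\xi\le1-\Omega(c)\le e^{-\Omega(c+c^2)}$.
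\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:app}]
For any two Boolean functions, $|\AS(h)-\AS(f)|\le2n\Pr[h\ne f]$. Together with Theorem~\ref{thm:main}, this proves the first part.

For the second part we use the duality of \cite{ABFR94}. We have $\AS(\chi h)>(1-\gamma)n$, so $\chi h$ is not a degree-$d$ PTF. Thus the subspace $\{\chi hu:u\in V_d\}$ contains no strictly positive function. By Gordan's theorem, it is orthogonal to some nonzero function $w\ge0$. Put $q=wh$. Then $qh\ge0$, and $q$ is orthogonal to $\chi V_d$, which is the span of the monomials of degree at least $n-d$.
\end{proof}

\section{Discussion}\label{sec:disc}

Our proof gives an enormous value of $C$, and we have not determined the best one. The symmetric example shows only that $C\ge1/2$.

We have also not proved the Boolean analogue of Theorem~\ref{thm:gauss}. We conjecture that for some absolute constant $C'$, every degree-$d$ PTF over $\bn$ satisfies
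\begin{equation}\label{eq:conj}
1-2\NS_\eps(f)\ge e^{-C'd\sqrt\eps}\qquad\text{for all }0<\eps\le1/4 .
\end{equation}
When $d\sqrt\eps$ is below a small constant, this follows from the bound $\NS_\eps(f)=O(d\sqrt\eps)$, which is derived in \cite{OAI26} through the reduction of \cite{DRST14}. The next proposition shows that \eqref{eq:conj} would be a dimension-free strengthening of our main result.

\begin{prop}
Inequality \eqref{eq:conj} implies Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
Let $\lambda=2+4C'^2d^2/n$. If $\lambda>n/4$, the bound $n-\AS(f)\ge ne^{-2n}$ from the start of Section~\ref{sec:bool} suffices. Otherwise take $\eps=\lambda/n$, so that $C'd\sqrt\eps\le\lambda/2$. With $w=\sum_{|S|\le n/2}\widehat f(S)^2$, inequality \eqref{eq:conj} gives
\[
e^{-\lambda/2}\le\sum_S(1-2\eps)^{|S|}\widehat f(S)^2\le w+e^{-\lambda}.
\]
Hence $w\ge\frac12e^{-\lambda/2}$, and $n-\AS(f)=\sum_S(n-|S|)\widehat f(S)^2\ge\frac n4e^{-\lambda/2}$.
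\end{proof}

\end{document}
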